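\documentclass[draftclsnofoot, onecolumn, 12pt]{IEEEtran}
\usepackage{mathtools, amsthm, amssymb, bm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RLB}{R_{\mathrm{LB}}}
\newcommand{\RMAN}{R_{\mathrm{MAN}}}

\title{One Random Ordering of the Users Yields the Converse for Symmetrically Selfish Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In symmetrically selfish coded caching, each file interests $\alpha$ of the $K$ users, and only those users may store its bits. Brunero and Elia proved a lower bound on the worst-case load of this system, which shows that for $\alpha < K$ the coding gain stays below $1/(1 - \alpha/K)$. Their proof enumerates the occurrences of each subfile in a large family of index coding bounds. We give a short, self-contained proof of the full bound that needs no such enumeration. We order the users at random and, for each bit, consider how many interested users come before the first one that stores it. The two terms of the bound are the mean of this waiting time and $K - \alpha$ times the probability that it is positive.
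\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ cache} can reduce the load of a broadcast link in two ways. It can hold part of the file that its owner requests, and it can hold parts of files that others request, so that one coded transmission serves several users. The scheme of Maddah-Ali and Niesen (MAN)~\cite{MAN} exploits the second effect by letting every user store part of every file. When the users have different interests, one may ask how much is lost if each of them is \emph{selfish} and stores only files that it might request.

\subsection{Selfish Coded Caching and its Converse}

Schemes for users with different interests were studied in~\cite{WP}, and the work in~\cite{CW} showed that selfish placement can be suboptimal already for two users. Brunero and Elia~\cite{BE} then introduced a symmetric model with any number of users, and proved a converse for uncoded placement which shows that the loss is unbounded. That converse is the subject of this paper.

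The proof in~\cite[Section IV]{BE} applies the acyclic subgraph bound of index coding~\cite{BBJK, ABKSW} to every \emph{circular demand} and to each of the $K$ rotations of its user ordering. Most of the effort goes into finding the multiplicity of a subfile in the sum of these bounds. The authors count the circular demands, prove a lemma on rotations, and sort the demands by the distance from the requesting user to the farthest user caching the subfile. They then count the demands at each distance and evaluate the resulting weighted sum with two uses of the hockey-stick identity. The conference version~\cite{BE2} condenses the same argument and refers to~\cite{BE} for the omitted steps. We are not aware of a different proof.\footnote{Our comparisons and section numbers refer to the arXiv texts of~\cite{BE} and~\cite{BE2}.}

\subsection{Averaging Arguments for a Common Library}

When all users share one library, the optimal load under uncoded placement was found in~\cite{WTP, YMA}. These works decode the requested files one user at a time, average over orderings and demands, and finish by convexity. We follow the same outline, of which a compact probabilistic version appears in~\cite[proof of Theorem 1]{Tun}. The work in~\cite{KNL} gives another short derivation, and we borrow from it the use of cyclically shifted file indices. In these arguments the ordering is, in effect, independent of the demand. In the selfish model such a choice misses the factor responsible for the unbounded loss (cf.\ Remark~\ref{rem:independent}).

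\subsection{Main Contributions}

Our contribution is a simpler proof of~\cite[Theorem 1]{BE}, for all parameters and all memory sizes. The theorem and the choice of circular demands are due to Brunero and Elia, and the inequalities that we average are among theirs. What is new is the evaluation of the average.

We observe that the position of a requesting user matters only through one number, which is its rank among the users interested in its file. Along the ordering these ranks are
\[
  \underbrace{1, \dots, 1}_{K - \alpha},\ 1, 2, \dots, \alpha .
\]
The first $K - \alpha$ positions therefore cost as much as uncoded delivery, and the last $\alpha$ add up to the mean of a waiting time. This mean follows from the fact that a given one of $n$ users comes first with probability $1/n$, as in the probabilistic proof of the Caro--Wei bound~\cite{AS}. All the counting steps listed above disappear. The two-term form of the bound, which was noticed in~\cite[Section V]{BE} from the final formula, arises directly. We also prove the one decoding inequality that we need, so the proof uses no result from caching or index coding.

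\subsection{Paper Outline}

Section~\ref{sec:model} gives the model and a motivating example. Section~\ref{sec:converse} states the converse, and Section~\ref{sec:proof} proves and illustrates it. Section~\ref{sec:conclusions} concludes. The appendices treat two side results that the main proof does not use.

\subsection{Notation}

We write $[n] = \{1, \dots, n\}$ and $[a : b] = \{a, \dots, b\}$. An \emph{ordering} is a permutation $\bm{u} = (u_1, \dots, u_K)$ of $[K]$, read from left to right. Probability and expectation are denoted by $\Prob$ and $\E$.

\section{System Model}\label{sec:model}

A server has a library of $N$ files of $B$ bits each, and it reaches $K$ users over an error-free broadcast link. The placement is \emph{uncoded}: before the requests are known, each user copies into its cache the library bits at a fixed set of at most $MB$ positions. A user that caches a bit is called a \emph{holder} of that bit.

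Each user then requests one file, and the list of requests, called the \emph{demand}, is made known to all. The server broadcasts a message, and every user must recover its file from this message and its cache, whatever the contents of the library. The scheme has load $R$ if, for each valid demand, the message takes at most $2^{RB}$ values.

\subsection{The Symmetric FDS Structure}

\begin{definition}[The $(K, \alpha, f)$ FDS Structure~\cite{BE}]
Let $\alpha \in [K]$ and let $f$ be a positive integer. For each $\mathcal{S} \subseteq [K]$ with $|\mathcal{S}| = \alpha$, the library contains $f$ files $W_{1, \mathcal{S}}, \dots, W_{f, \mathcal{S}}$, said to be of \emph{class} $\mathcal{S}$. Thus $N = f\binom{K}{\alpha}$. The \emph{File Demand Set} (FDS) of a user consists of the files whose class contains that user.
\end{definition}

\begin{definition}[Valid Demands and Selfish Placement~\cite{BE}]
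A demand is \emph{valid} if every user requests a file from its FDS. A placement is \emph{selfish} if, for each bit of a file of class $\mathcal{S}$, all holders of the bit belong to $\mathcal{S}$.
\end{definition}

As in~\cite{BE}, we assume $f \geq K$ when $\alpha = K$. We denote by $R^\star$ the infimum of the load over all $B$ and all schemes with uncoded and selfish placement, and we set
\[
  \gamma = \frac{M}{N}, \qquad t = K\gamma, \qquad \gamma_\alpha = \frac{t}{\alpha}.
\]
Only $0 \leq t \leq \alpha$ is of interest, because at $t = \alpha$ a cache can hold all $\alpha N/K$ files of an FDS.

\subsection{Understanding the Argument with an Example for the \texorpdfstring{$(5, 4, 1)$}{(5, 4, 1)} Structure}

Take the example of~\cite[Section II]{BE}, where $t = 2$ and each file is cut into six equal subfiles, one cached by each pair of users in its class. Let users $1, \dots, 5$ request the files of classes $1234$, $2345$, $3451$, $4512$ and $5123$. For each $k$, count the subfiles requested by user $k$ that none of the users $1, \dots, k$ holds.

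The first $k$ users include $1, 1, 2, 3, 4$ members of the respective classes. This leaves $3, 3, 2, 1, 0$ members, who form $3, 3, 1, 0, 0$ pairs. We have found seven subfiles, and Lemma~\ref{lem:fresh} below gives $R \geq 7/6$. The general proof makes the same count with a random ordering, so that the placement need not be symmetric.

\section{The Converse Bound under Uncoded and Selfish Placement}\label{sec:converse}

\subsection{Theorem Statement}

For $0 \leq x \leq \alpha$, define
\begin{equation}\label{eq:r}
  r(x) = (K - \alpha)\left(1 - \frac{x}{\alpha}\right) + \frac{\alpha - x}{x + 1}.
\end{equation}
Let $\RLB$ be the function that agrees with $r$ on $[0 : \alpha]$ and is linear between consecutive integers.

\begin{theorem}[{Brunero and Elia~\cite[Theorem 1]{BE}}]\label{thm:main}
For every $(K, \alpha, f)$ FDS structure and every real $t = KM/N \in [0, \alpha]$, we have $R^\star \geq \RLB(t)$. That is, $R^\star$ lies on or above the piecewise linear curve through the points
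\begin{equation}\label{eq:corners}
  (M, \RLB) = \left(\frac{tN}{K},\ \frac{\binom{\alpha}{t + 1} + (K - \alpha)\binom{\alpha - 1}{t}}{\binom{\alpha}{t}}\right), \qquad t \in [0 : \alpha],
\end{equation}
at which
\begin{equation}\label{eq:product}
  \RLB = \frac{K(1 - \gamma_\alpha)}{K\gamma + 1}\big[(K - \alpha)\gamma + 1\big].
\end{equation}
\end{theorem}

\begin{proof}
The inequality is proved in Section~\ref{sec:main}. The load in~\eqref{eq:corners} equals $r(t)$ because $\binom{\alpha}{t + 1}/\binom{\alpha}{t} = (\alpha - t)/(t + 1)$ and $\binom{\alpha - 1}{t}/\binom{\alpha}{t} = 1 - t/\alpha$. Factoring gives $r(t) = (1 - t/\alpha)\big(K + (K - \alpha)t\big)/(t + 1)$, which is the expression in~\eqref{eq:product}.
\end{proof}

\subsection{Comments on the Converse Bound}

The consequences drawn in~\cite{BE} can be read from~\eqref{eq:r}. For integer $t$, the unselfish scheme of~\cite{MAN} has load $\RMAN(t) = (K - t)/(t + 1)$ and coding gain $K\gamma + 1$. For $t < \alpha$, the optimal selfish coding gain is defined as $G^\star = K(1 - \gamma_\alpha)/R^\star$.

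\begin{corollary}[\cite{BE}]\label{cor:gain}
Let $\alpha < K$. Then $R^\star \geq \RMAN(t)$ for $t \in [0 : \alpha - 1]$, and the inequality is strict for $t \in [1 : \alpha - 2]$. Moreover, for every real $t \in [0, \alpha)$,
\[
  G^\star \leq \frac{K\gamma + 1}{(K - \alpha)\gamma + 1} < \frac{1}{1 - \alpha/K}.
\]
\end{corollary}

\begin{proof}
See Appendix~\ref{app:gain}.
\end{proof}

\begin{remark}
The bound remains valid as $B \to \infty$ if decoding may fail with any fixed probability smaller than $1$. This is shown in Appendix~\ref{app:error}.
\end{remark}

\section{Proof of the Converse in Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Main Proof}\label{sec:main}

Fix a scheme of load $R$ with uncoded and selfish placement.

\subsubsection{Decoding One User at a Time}

Consider an ordering $\bm{u}$ and a valid demand for $K$ distinct files. Call a bit \emph{fresh} if, for some $k$, it lies in the file requested by $u_k$ and none of $u_1, \dots, u_k$ holds it. Let $\mathcal{J}$ be the set of fresh bits. The next lemma is the standard acyclic bound~\cite{BBJK}, in the form used in~\cite{WTP, YMA}.

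\begin{lemma}\label{lem:fresh}
$RB \geq |\mathcal{J}|$.
\end{lemma}

\begin{proof}
Given the message and the values of the bits outside $\mathcal{J}$, we recover the requested files in order. Suppose that those of $u_1, \dots, u_{k - 1}$ are known. User $u_k$ holds no fresh bit of the files requested by $u_k, \dots, u_K$, so every bit in its cache is known, and its decoder returns its file. After $K$ steps the whole library is known. Hence $2^{NB} \leq 2^{RB}\, 2^{NB - |\mathcal{J}|}$.
\end{proof}

\subsubsection{Drawing the Ordering and the Demand}

Draw an ordering $\bm{u}$ and an index $i \in [f]$ uniformly and independently. Let user $u_k$ request
\[
  W_{i + k, \mathcal{S}_k}, \qquad \text{where } \mathcal{S}_k = \{u_k, u_{k + 1}, \dots, u_{k + \alpha - 1}\},
\]
with positions taken modulo $K$ and file indices modulo $f$. This demand is valid, since $u_k \in \mathcal{S}_k$. Its files are distinct: if $\alpha < K$ their classes are distinct arcs of a cycle, and if $\alpha = K \leq f$ their indices are distinct.

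Let $m_k = |\mathcal{S}_k \cap \{u_1, \dots, u_k\}|$. For $k \leq K - \alpha$, this intersection is $\{u_k\}$. For $k = K - \alpha + j$ with $j \in [\alpha]$, the arc runs $j - 1$ places past position $K$, so the intersection is $\{u_1, \dots, u_{j - 1}\} \cup \{u_k\}$. Therefore
\begin{equation}\label{eq:ranks}
  (m_1, \dots, m_K) = (\underbrace{1, \dots, 1}_{K - \alpha},\ 1, 2, \dots, \alpha).
\end{equation}

\subsubsection{Waiting for the First Holder}

\begin{lemma}\label{lem:wait}
A library bit with exactly $\tau$ holders is fresh with probability $r(\tau)/N$.
\end{lemma}

\begin{proof}
Let the bit lie in a file $W$ of class $\mathcal{S}$. By selfishness, all its holders are in $\mathcal{S}$. Read the members of $\mathcal{S}$ from left to right in $\bm{u}$, and let $Y$ be the number read before the first holder, with $Y = \alpha$ if $\tau = 0$.

Let $A_k$ be the event that $u_k$ requests $W$. The events $A_k$ are disjoint, and each has probability $1/N$ because the request of $u_k$ is uniform over the library. Permuting the members of $\mathcal{S}$ among their positions preserves $A_k$. Their relative order is thus still uniform given $A_k$, and so $Y$ is independent of $A_k$.

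On $A_k$, the bit is fresh exactly when none of the first $m_k$ members of $\mathcal{S}$ holds it, that is, when $Y \geq m_k$. By~\eqref{eq:ranks} and the tail-sum formula $\E[Y] = \sum_{j = 1}^{\alpha} \Prob(Y \geq j)$,
\begin{equation}\label{eq:key}
  N\, \Prob(\text{the bit is fresh}) = \sum_{k = 1}^{K} \Prob(Y \geq m_k) = (K - \alpha)\, \Prob(Y \geq 1) + \E[Y].
\end{equation}
The first member of $\mathcal{S}$ is a holder with probability $\tau/\alpha$, so $\Prob(Y \geq 1) = 1 - \tau/\alpha$. Each of the $\alpha - \tau$ non-holders in $\mathcal{S}$ precedes all $\tau$ holders with probability $1/(\tau + 1)$, so $\E[Y] = (\alpha - \tau)/(\tau + 1)$. Hence~\eqref{eq:key} equals $r(\tau)$.
\end{proof}

\subsubsection{Applying the Memory Constraint}

Let $\tau_b \in [0 : \alpha]$ be the number of holders of the library bit $b$. The caches store at most $KMB$ bits in total, so the average of $\tau_b$ over the $NB$ bits is at most $t$. The function $\RLB$ is decreasing and convex, because its successive slopes
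\[
  r(j + 1) - r(j) = -\frac{K - \alpha}{\alpha} - \frac{\alpha + 1}{(j + 1)(j + 2)}
\]
are negative and increase with $j$. The two lemmas and Jensen's inequality now give
\[
  R \geq \frac{\E|\mathcal{J}|}{B} = \frac{1}{NB} \sum_{b} \RLB(\tau_b) \geq \RLB\left(\frac{1}{NB} \sum_{b} \tau_b\right) \geq \RLB(t).
\]
The scheme was arbitrary, so Theorem~\ref{thm:main} follows. \qed

\begin{remark}\label{rem:independent}
It is essential that one ordering defines both the demand and the order of decoding. With an independent uniform order of decoding, a bit requested by a non-holder would be fresh with probability $1/(\tau + 1)$. In place of $r(\tau)$ we would obtain $K(1 - \tau/\alpha)/(\tau + 1)$, which leads to~\eqref{eq:product} without the factor $(K - \alpha)\gamma + 1$.
\end{remark}

\subsection{An Example for the Converse Bound}

Consider the $(6, 4, 1)$ structure, which is worked out by enumeration in~\cite[Section IV]{BE}. Here $N = 15$ and the ranks in~\eqref{eq:ranks} are $(1, 1, 1, 2, 3, 4)$. For a bit with two holders, $\Prob(Y \geq 1) = 1/2$, $\Prob(Y \geq 2) = 1/6$ and $\Prob(Y \geq 3) = 0$. The sum in~\eqref{eq:key} is then
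\[
  \frac{1}{2} + \frac{1}{2} + \left(\frac{1}{2} + \frac{1}{6} + 0 + 0\right) = \frac{5}{3},
\]
where the bracket is $\E[Y] = 2/3$. For $\tau = 0, \dots, 4$ the same formula gives $6$, $3$, $5/3$, $3/4$ and $0$. These are the loads at the corner points $M = 5\tau/2$.

\section{Conclusions}\label{sec:conclusions}

We have derived the converse of Brunero and Elia from one random ordering and one waiting time. The proof also shows where selfishness is paid for. For each of the first $K - \alpha$ positions, no earlier user may cache any part of the requested file, so that position contributes its whole uncoded load. The last $\alpha$ positions together contribute the load of a MAN system with $\alpha$ users. The argument does not decide whether a single selfish scheme can meet the bound for all demands.

\appendices

\section{Proof of Corollary~\ref{cor:gain}}\label{app:gain}

For integer $t$, equation~\eqref{eq:r} gives
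\[
  r(t) - \RMAN(t) = (K - \alpha)\left(1 - \frac{t}{\alpha} - \frac{1}{t + 1}\right) = \frac{(K - \alpha)\, t\, (\alpha - 1 - t)}{\alpha(t + 1)},
\]
which proves the first claim. For real $t \in [0, \alpha)$, the convexity of $r$ gives
\[
  R^\star \geq \RLB(t) \geq r(t) > (K - \alpha)(1 - \gamma_\alpha).
\]
Dividing $K(1 - \gamma_\alpha)$ by these quantities, and using the factored form of $r(t)$, proves the second claim.

\section{Extension to a Nonzero Probability of Error}\label{app:error}

Let the library be uniformly random, and suppose that for each valid demand the probability that some user errs is at most $\varepsilon < 1$. The procedure in the proof of Lemma~\ref{lem:fresh} recovers every library on which no user errs. Hence $(1 - \varepsilon) 2^{NB} \leq 2^{RB}\, 2^{NB - |\mathcal{J}|}$. The rest of Section~\ref{sec:main} is unchanged and yields
\[
  R \geq \RLB(t) - \frac{1}{B} \log_2 \frac{1}{1 - \varepsilon},
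\]
where the last term vanishes as $B \to \infty$.

\end{document}
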